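\documentclass[aps,prl,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\scrim}{{\cal I}^{-}}
\newcommand{\scrip}{{\cal I}^{+}}

\begin{document}

\title{Statistical entropy of the Kerr black hole from past null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the states of the conformal field theory of radiative modes on past
null infinity that can be used to build a Kerr black hole. Starting from
Hawking's scattering law, with greybody factors and superradiance, we find at
leading semiclassical order the largest number $W$ of incoming states per
outgoing state on a portion of $\scrim$ of length $R$. For every $R$, $\ln W$
depends on mass and spin only through the horizon area. It increases to $A/4G$
as $R\to\infty$, so that no infrared cutoff has to be tuned, and we compute the
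coefficient of the $1/R$ deficit. In the spherically reduced theory the result is
elementary and becomes Cardy's formula at small $R$. It also follows that a
unitary theory with finitely many black hole states in each mass range, which
reproduces the semiclassical evolution and mean fluxes, has statistical entropy
$A/4G$.
\end{abstract}

\maketitle

The entropy $A/4G$ of Bekenstein and Hawking \cite{Bekenstein,Hawking} is
expected to be the logarithm of a number of states, and several calculations now
support this expectation. They are based on D-branes \cite{SV}, on asymptotic or
near-horizon Virasoro algebras \cite{Strominger,Carlip,HHPS,CCLST}, on the Gram
matrix of semiclassical states \cite{BLMS,Climent}, and on von Neumann algebras
of observables \cite{KLS,CPST}. For the nonextremal black holes of general
relativity each method has a limitation. D-brane counting relies on
supersymmetry or on proximity to it. The symmetry arguments postulate a conformal
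field theory (CFT) whose states are not exhibited. The Gram matrix is taken from
the Euclidean gravitational path integral. The algebraic entropies refer to
perturbations of a fixed background and contain an undetermined constant.

Cadoni has proposed to count the states at past null infinity $\scrim$
\cite{Cadoni}. From a two-dimensional (2D) reduction of the Schwarzschild
solution of mass $M$ he obtains a Virasoro algebra with $c=48GM^{2}$. Its charges
diverge unless $\scrim$ is cut off at some length $R$. If $R$ is left free, his
formulas give $l_{0}=R^{2}/8G$, and Cardy's formula \cite{Cardy} gives
$2\pi\sqrt{c\,l_{0}/6}=2\pi MR$. The area law therefore comes from the choice
$R=2GM$. Ref.~\cite{Cadoni} itself identifies the cutoff as the ambiguity left in
the derivation, and it does not treat rotation.

There is, however, a CFT on $\scrim$ whose states are known. Every partial wave
of the graviton, or of another massless boson, is a chiral boson with $c=1$.
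Counting its states is in the spirit of Zurek and Thorne, who used quasistatic
changes of the thermal atmosphere to interpret $A/4G$ as the logarithm of the
number of ways in which a black hole can be made \cite{ZT} (see also
Refs.~\cite{Zurek,AH}). The associated inequality is the generalized second law
\cite{FP}, whose counterparts at null infinity have been studied recently
\cite{RV}. Two problems remain. First, for a finite portion of $\scrim$ we know
only of order-of-magnitude estimates: an entropy of order $(A/G)^{3/4}$ for rapid
collapse and of order $A/G$ for formation over an evaporation time
\cite{tHooft,Harlow}. Second, a rotating hole cannot be changed quasistatically
from infinity. It has no equilibrium state \cite{KW}, and its superradiant modes
produce entropy whatever is sent in.

In this letter we solve both problems. We formulate the counting as a variational
problem for the occupation numbers on $\scrim$ and solve it for every $R$ and
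every subextremal spin. The solution is Eq.~(\ref{main}). The upper bound comes
from a Hamilton-Jacobi argument of the kind used in finite-time thermodynamics,
where dissipation inversely proportional to the duration is familiar \cite{SB}.
The bound is reached with the help of a wave version of Christodoulou's
reversible transformations \cite{Christodoulou}. We then use the same processes
to fix the number of black hole states in a unitary theory. We do not use the
asymptotic Virasoro algebra of Ref.~\cite{Cadoni}. Our inputs are classical black
hole mechanics and the semiclassical scattering law, which we now state.

Consider a Kerr black hole at rest, with fixed spin axis, mass $M$, angular
momentum $J=\chi GM^{2}$, angular velocity $\Omega$ and surface gravity
$2\pi/\beta$ (in natural units). We fix an arbitrary $\chi_{0}\in[0,1)$ and allow
all holes with $|\chi|\le\chi_{0}$. The symbol $S=A/4G$ is for now only an
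abbreviation. The classical first law \cite{BCH}, and the length $b$ that we use
to measure the size of the hole, are
\beq\label{first}
dS=\beta\,(dM-\Omega\,dJ),\qquad b=4\sqrt{\pi GS}.
\eeq
For $\chi=0$ one has $b=\beta=8\pi GM$.

The radiation consists of gravitons and of any finite number of other free,
neutral, massless bosonic fields. A channel $a$ is labelled by a species, a
polarization and the angular numbers $\ell,m$. We write
$\int d\nu=\sum_{a}\int_{0}^{\infty}d\omega/2\pi$, so that there are $dv\,d\nu$
wave-packet modes in an interval $dv$ of advanced time. Scattering from $\scrim$
to $\scrip$ is a completely positive, trace-preserving map $\Phi$ that acts
independently on each mode \cite{Hawking,BM,PW}. It takes thermal states to
thermal states, and in any state it changes the mean occupation number $n$ into
\beq\label{law}
n'=n-\Gamma\,(n-n_{0}),\qquad n_{0}=\frac{1}{e^{x}-1},\qquad
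x=\beta(\omega-m\Omega).
\eeq
We take as given two standard properties of the greybody factors $\Gamma$
\cite{TP,Page}. $(i)$ In each channel $\Gamma$ is a continuous function of
$b\omega$ and $\chi$ alone. It has the sign of $x$, is at most 1, and tends to 1
as $\omega\to\infty$. $(ii)$ For every $\eta>0$ there are $C,k>0$ such that, for
$|\chi|\le\chi_{0}$,
\beq\label{decay}
\frac{\Gamma}{x}\,e^{-\eta x_{+}}\le C\,e^{-k(\ell+b\omega)},\qquad
x_{+}=\max(x,0).
\eeq
This is the barrier penetration estimate. It says that $\Gamma$ vanishes at the
superradiant threshold $x=0$, and that a wave of large $\ell$ must tunnel unless
$x$ is also large, because superradiant frequencies are separated from trapped
ones \cite{DRS}.

By a {\it process} we mean a set of occupation numbers $n_{a}(\omega,v)\ge0$ on
an interval of $\scrim$, together with a black hole history obeying the
conservation laws
\beq\label{balance}
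\dot M=\int d\nu\,\omega\,(n-n'),\qquad \dot J=\int d\nu\,m\,(n-n'),\qquad
\dot S=\int d\nu\,x\,(n-n').
\eeq
The dot is $d/dv$, and the third equation follows from the first two and
Eq.~(\ref{first}). A cell of ${\cal N}\gg1$ modes containing ${\cal N}n$ quanta
has $\binom{{\cal N}+{\cal N}n-1}{{\cal N}n}\approx e^{{\cal N}s(n)}$ states,
where $s(n)=(1+n)\ln(1+n)-n\ln n$. The numbers of states of the incoming and
outgoing radiation therefore satisfy
\beq\label{count}
\ln\frac{D_{\rm in}}{D_{\rm out}}=\int dv\,\sigma,\qquad
\sigma=\int d\nu\,[s(n)-s(n')].
\eeq
We call this the {\it count} of the process, and we require the incoming and
outgoing parts of Eqs.~(\ref{balance}) and (\ref{count}) to be separately
integrable. Dividing by $D_{\rm out}$ is essential, since otherwise radiation
that merely bounces off the hole would be counted. The quantity to be computed is
\beq\label{W}
\ln W(M,J,R)=\sup\int dv\,\sigma .
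\eeq
The supremum runs over all processes of length at most $R$ that end at $(M,J)$.
The initial hole is arbitrary, and we shall see that the supremum is approached
with seeds of vanishing size.

These equations are invariant under the rescaling
\beq\label{scale}
M\to\lambda M,\qquad J\to\lambda^{2}J,\qquad \omega\to\omega/\lambda,\qquad
v\to\lambda^{3}v,
\eeq
which multiplies $S$ and the count by $\lambda^{2}$. The semiclassical limit is
$\lambda\to\infty$, that is $S\to\infty$ at fixed $R/bS$. In this limit any given
process becomes arbitrarily slow on the scale $b$, and its luminosity vanishes in
Planck units. This is the regime in which Eqs.~(\ref{law}), (\ref{balance}) and
(\ref{count}) apply, and all our statements refer to it.

Nothing is gained from coherent, squeezed or entangled radiation. Let $\rho$ be
any incoming state with mean occupation numbers $n$, and let $\gamma$ be the
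product of thermal states with the same means. Then $\Phi\gamma$ is the product
of thermal states with means $n'$, which are also the means of $\Phi\rho$. Both
$\ln\gamma$ and $\ln\Phi\gamma$ are affine in the number operators. If $H$ is the
von Neumann entropy, the relative entropy of $\rho$ and $\gamma$ is thus
$H(\gamma)-H(\rho)$, and that of their images is $H(\Phi\gamma)-H(\Phi\rho)$.
Monotonicity of relative entropy \cite{Lindblad} gives, as in
Refs.~\cite{FP,Holevo},
\beq\label{quantum}
H(\rho)-H(\Phi\rho)\le H(\gamma)-H(\Phi\gamma)=\int dv\,\sigma .
\eeq
Hence $\ln W$ is also the supremum of the net entropy absorbed from such states.

To evaluate Eq.~(\ref{W}) we begin with a single instant. For $y>0$ define
\beq\label{F}
F(n)=s(n)-s(n')-y\,x\,(n-n'),\qquad f=\sup_{n\ge0}F(n),
\eeq
\beq\label{h}
h(y,\chi)=b\int d\nu\,f,\qquad h(y)=\sup_{|\chi|\le\chi_{0}}h(y,\chi).
\eeq
By property $(i)$ these functions do not depend on the size of the hole. By
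construction, every process obeys at every time and for every $y>0$
\beq\label{rate}
\sigma\le y\dot S+\frac{h(y,\chi)}{b}\le y\dot S+\frac{h(y)}{b}.
\eeq

We need estimates for $f$. For a mode with $x>0$ let
$r(n)=x(n-n_{0})-s(n)+s(n_{0})$. Since $s'(n_{0})=x$ and $r''=1/[n(1+n)]$, this
function is convex, with minimum $r(n_{0})=0$. In terms of it
\beq\label{Fr}
F(n)=(1-y)\,x\,\Gamma\,(n-n_{0})-[r(n)-r(n')].
\eeq
Because $n'=(1-\Gamma)n+\Gamma n_{0}$, convexity gives
$r(n)-r(n')\ge\Gamma r(n)$. Thus $f\le\Gamma f_{1}$, where $f_{1}$ is the value
of $f$ for $\Gamma=1$. That value is attained at $n=1/(e^{yx}-1)$ and equals
$f_{1}=z(y)-z(1)-z'(1)(y-1)$, with $z(y)=-\ln(1-e^{-yx})$. Using $F(n_{0})=0$ and
Taylor's theorem we obtain
\beq\label{normal}
0\le f\le\Gamma f_{1}\le
\frac{(1-y)^{2}\,\Gamma\,x^{2}}{8\sinh^{2}(\bar y x/2)},\qquad
\bar y=\min(y,1)\qquad(x>0).
\eeq
For a superradiant mode $\Gamma<0$ and $n_{0}<-1$, so that $n'-n>|\Gamma|$. Since
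$s$ is increasing,
\beq\label{super}
f\le-y\,x\,\Gamma<0\qquad(x<0).
\eeq
Finally, an unexcited mode has $n'=\Gamma n_{0}$. We have
$|xn_{0}|\le(1+|x|)e^{-x_{+}}$ and $s(u)\le2\sqrt u$, and $|x|$ grows at most
linearly in $\ell+b\omega$. By Eq.~(\ref{decay}), unexcited modes therefore give
exponentially convergent contributions to all our integrals. Together with
$f\ge F(0)$ and Eqs.~(\ref{normal}) and (\ref{super}), this shows that the
integral in Eq.~(\ref{h}) converges absolutely and uniformly in $\chi$.

Summing the estimates we find, for $y\ge1/2$ and some constant $C$,
\beq\label{floor}
h(y,\chi)\le C(1-y)^{2}-yQ(\chi),\qquad Q(\chi)=b\int_{x<0}d\nu\,x\,\Gamma .
\eeq
The function $Q$ is continuous and vanishes only at $\chi=0$. At $y=1$,
Eq.~(\ref{rate}) becomes $\sigma\le\dot S-Q/b$. This contains the generalized
second law, and it shows the obstruction mentioned above: a process that lingers
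at nonzero spin loses an amount of entropy proportional to its duration.

The function $h(y)$ is finite and convex, being a supremum of affine functions,
and $h(1)=0$. At $\chi=0$ all modes have $x>0$ and $F'(n_{0})=(1-y)x\Gamma$, so
that $h(y)\ge h(y,0)>0$ for $y\ne1$. Moreover, in a fixed channel $F(1)\ge1-yx$
for all $x$ above a value independent of $y$, because $\Gamma\to1$ and $s(1)>1$.
Hence $h\to\infty$ as $y\to0$. It follows that $h$ decreases continuously and
strictly from $\infty$ to $0$ on $0<y\le1$. Near the endpoint
\beq\label{quad}
h(y)=\frac{\Lambda}{2}(1-y)^{2}\,[1+o(1)],\qquad
\Lambda=\sum_{a}\int_{0}^{\infty}\frac{dx}{2\pi}\,
\frac{\Gamma_{a}}{2-\Gamma_{a}}\,\frac{x^{2}}{4\sinh^{2}(x/2)},
\eeq
where $\Gamma_{a}$ are the {\it Schwarzschild} greybody factors, whatever the
value of $\chi_{0}$.

To prove Eq.~(\ref{quad}), note that the square bracket in Eq.~(\ref{Fr}) is at
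least $\Gamma r(n)$. The maximizing $n$ therefore tends to $n_{0}$ as $y\to1$. At
$n_{0}$ the bracket vanishes with its first derivative, and its second derivative
is $\Gamma(2-\Gamma)/[n_{0}(1+n_{0})]$. Consequently
$f/(1-y)^{2}\to x^{2}n_{0}(1+n_{0})\Gamma/[2(2-\Gamma)]$, locally uniformly in
$x>0$ and $\Gamma>0$. Dominated convergence, with Eqs.~(\ref{decay}) and
(\ref{normal}), gives Eq.~(\ref{quad}) for $h(y,0)$, which is a lower bound on
$h(y)$. For the upper bound choose $\chi_{y}$ with
$h(y,\chi_{y})\ge h(y)-|1-y|^{3}$. Equation (\ref{floor}) forces
$Q(\chi_{y})\to0$, hence $\chi_{y}\to0$. Dropping the negative superradiant terms
and using dominated convergence again gives the same limit.

We can now bound the count of a whole process. Let $S$ and $b$ refer to the final
hole, choose $y_{0}\in(0,1)$, and put $h_{0}=h(y_{0})$ and $\mu=h_{0}/b$. For a
hole of any other size $\tilde S,\tilde b$, define $y(\tilde S)\in(0,1)$ and
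$\psi(\tilde S)\ge0$ by
\beq\label{HJ}
h\big(y(\tilde S)\big)=\mu\,\tilde b,\qquad
\psi(\tilde S)=\int_{0}^{\tilde S}y(u)\,du .
\eeq
Inserting this $y$ in Eq.~(\ref{rate}) gives $\sigma\le\dot\psi+\mu$ along any
history, monotonic or not. Therefore
\beq\label{upper}
\ln W\le\psi(S)+\mu R .
\eeq
The first of Eqs.~(\ref{HJ}) is equivalent to $\tilde S=S\,h(y)^{2}/h_{0}^{2}$,
and an integration by parts yields
\beq\label{psi}
\psi(S)=S\left(y_{0}+\frac{I}{h_{0}^{2}}\right),\qquad
I=\int_{y_{0}}^{1}h(y)^{2}\,dy .
\eeq

The next task is to show that the bound is reached for a suitable $y_{0}$. Call a
profile $n_{a}(\omega)$, or a process, {\it simple} if $n$ is bounded and
vanishes outside finitely many channels and a bounded range of frequencies. For a
simple profile that is a fixed function of $b\omega$, the rates $b\sigma$,
$b\dot S$ and $b\dot J$ are continuous functions of $\chi$ alone. The value
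$h(y,\chi)$ is approached by simple profiles: one takes a bounded, nearly optimal
$n$ on a large compact set of modes and $n=0$ elsewhere.

We first show that the spin can be changed at negligible cost. By reflection
symmetry it is enough to consider $J\ge0$. Fix a small $\epsilon>0$, put $n=N$ in
one narrow band of one graviton channel, and leave all other modes unexcited. The
bands are
\beq\label{bands}
\begin{array}{lll}
m=2,&\quad\epsilon\le x\le2\epsilon,&\quad\mbox{to raise }J,\\
m=2,&\quad-2\epsilon\le x\le-\epsilon,&\quad
\mbox{to lower }J\mbox{ while }\beta\Omega\ge2\epsilon,\\
m=-2,&\quad5\epsilon\le x\le6\epsilon,&\quad
\mbox{to lower }J\mbox{ while }0\le\beta\Omega\le2\epsilon .
\end{array}
\eeq
In each case $\beta\omega=x+m\beta\Omega\ge\epsilon$, and by property $(i)$
$|\Gamma|$ is bounded away from zero. The flux of absorbed quanta,
$j=\int_{\rm band}d\nu\,\Gamma(N-n_{0})$, has for large $N$ the sign of $x$ and
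is of order $N$. As $N\to\infty$ at fixed $\epsilon$,
\beq\label{move}
\dot J=mj+O(1),\qquad|\dot S|\le6\epsilon|j|+O(1),\qquad\sigma\ge-O(1).
\eeq
The last relation holds because $s(N)\ge s(n')$ if $\Gamma>0$, while
$s(n')-s(N)\le(n'-N)/N=O(1)$ if $\Gamma<0$. A change $\Delta J$ thus takes a time
$O(1/N)$, has count at least $-O(1/N)$, and alters $S$ by at most
$3\epsilon|\Delta J|+O(1/N)$. Now $\chi=2q/(1+q^{2})$ with $q=2\pi J/S$ and
$|q|<1$, so $\chi$ is strictly increasing in $J$ at fixed area. Taking $\epsilon$
small and then $N$ large, we can bring $\chi$ to any allowed value with
arbitrarily small duration, change of area and loss of count. We call this a
{\it spin move}.

We next make the area grow at the optimal rate. A convex function is
differentiable outside a countable set. Let $y<1$ be a point where $h'$ exists,
and choose a spin and a simple profile with $b(\sigma-y\dot S)\ge h(y)-\eta$. If
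$\chi_{0}>0$, continuity lets us take $|\chi|<\chi_{0}$. If $\chi_{0}=0$, we take
the profile independent of $m$, so that $\dot J=0$. Equation (\ref{rate}) at
another point $y_{1}$ gives $-(y_{1}-y)\,b\dot S\le h(y_{1})-h(y)+\eta$. Setting
$y_{1}=y\pm\sqrt\eta$, we find as $\eta\to0$
\beq\label{optimal}
b\dot S\to|h'(y)|>0,\qquad b(\sigma-y\dot S)\to h(y).
\eeq

Start from a seed $S_{1}>0$ and divide $[S_{1},S]$ into short intervals. In each
of them use such a profile, with $y$ equal to one of the values of $y(\tilde S)$
in the interval. The spin drifts at a bounded rate, so finitely many spin moves
bring it to the required value and keep it as close to that value as we wish. A
last move sets the final spin, and a rescaling (\ref{scale}) with $\lambda$ close
to 1 corrects the final area. The function $1/|h'(y(\tilde S))|$ is monotonic and
bounded on $[S_{1},S]$, so the Riemann sums for the duration converge. As the
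construction is refined, the duration tends to
$R_{1}=\int_{S_{1}}^{S}\tilde b\,d\tilde S/|h'|$ and, by Eqs.~(\ref{HJ}) and
(\ref{optimal}), the count tends to $\psi(S)-\psi(S_{1})+\mu R_{1}$. As
$S_{1}\to0$, $R_{1}$ increases strictly to
\beq\label{duration}
R=\int_{0}^{S}\frac{\tilde b\,d\tilde S}{|h'(y(\tilde S))|}
=\frac{2bS\,I}{h_{0}^{3}},
\eeq
where we used $\tilde b=b\,h/h_{0}$ and $\tilde S=S\,h^{2}/h_{0}^{2}$. We have
thus found processes shorter than $R$ whose counts approach $\psi(S)+\mu R$. For
this $R$ the bound (\ref{upper}) is an equality. With Eq.~(\ref{psi}) we arrive
at
\beq\label{main}
\ln W=\frac{A}{4G}\left[y_{0}+\frac{3}{h(y_{0})^{2}}
\int_{y_{0}}^{1}h(y)^{2}dy\right],\qquad
\frac{R}{bS}=\frac{2}{h(y_{0})^{3}}\int_{y_{0}}^{1}h(y)^{2}dy .
\eeq

The second expression is continuous in $y_{0}$. It is at most $2/h_{0}$, which
vanishes as $y_{0}\to0$, and by Eq.~(\ref{quad}) it diverges as $y_{0}\to1$.
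Equation (\ref{main}) therefore determines $W$ for every $R$. The function $h$ is
the same for all the allowed holes, so that $M$ and $J$ enter only through the
area, even at finite $R$. Convexity gives $h(y)\le h_{0}(1-y)/(1-y_{0})$ on
$[y_{0},1]$, with strict inequality just below $y=1$. Hence
$3I<h_{0}^{2}(1-y_{0})$, and $\ln W<A/4G$ at any finite $R$.

Large $R$ requires $w=1-y_{0}\to0$. Equation (\ref{quad}) then gives
$I/h_{0}^{2}\simeq w/5$, so that $1-\ln W/S\simeq2w/5$ and
$R/bS\simeq4/(5\Lambda w)$. Eliminating $w$,
\beq\label{large}
\ln W=\frac{A}{4G}\left[1-\frac{8}{25\Lambda}\,\frac{bS}{R}
+o\left(\frac{bS}{R}\right)\right].
\eeq
The cutoff can thus be removed. The limit is the Bekenstein-Hawking entropy, for
every subextremal spin and every choice of the massless fields.

In a 2D reduction one keeps $c$ spherical waves, sets $\chi_{0}=0$, and neglects
backscattering, $\Gamma=1$. The theory on $\scrim$ then has central charge $c$.
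Equation (\ref{decay}) fails only at $x\to0$, where $xn_{0}$, $s(n_{0})$ and
$f_{1}$ remain integrable, so the derivation is unchanged. From
$\int_{0}^{\infty}z(y)\,dx=\pi^{2}/6y$ we get $h=(\pi c/12)(1-y)^{2}/y$. In terms
of the evaporation time of the model, $t_{\rm ev}=256\pi G^{2}M^{3}/c=8bS/\pi c$,
Eq.~(\ref{main}) becomes
\beq\label{2d}
\ln W=\frac{A}{4G}\left[y_{0}+\frac{3y_{0}^{2}P(y_{0})}{(1-y_{0})^{4}}\right],
\qquad\frac{R}{t_{\rm ev}}=\frac{3y_{0}^{3}P(y_{0})}{(1-y_{0})^{6}},
\eeq
\beq
P(y)=\int_{y}^{1}\frac{(1-u)^{4}}{u^{2}}\,du
=\frac{10}{3}+\frac1y+4\ln y-6y+2y^{2}-\frac{y^{3}}{3}.
\eeq
For $y_{0}\to0$ we have $\ln W\simeq4y_{0}S$ and $R\simeq3y_{0}^{2}t_{\rm ev}$.
The opposite limit is Eq.~(\ref{large}) with $\Lambda=\pi c/6$. Thus
\beq\label{cardy}
\ln W\simeq2\pi\sqrt{\frac{c\,l_{0}}{6}},\quad l_{0}=\frac{MR}{2\pi}
\quad(R\ll t_{\rm ev}),\qquad\quad
\ln W\simeq\frac{A}{4G}\left(1-\frac{6\,t_{\rm ev}}{25R}\right)
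\quad(R\gg t_{\rm ev}).
\eeq
The first expression is Cardy's formula for energy $M$ on a circle of length $R$.
Like the entropy of Ref.~\cite{Cadoni}, it grows without bound with the cutoff.
The full count stops growing because on a long portion of $\scrim$ the hole
returns radiation to $\scrip$.

The small-$R$ limit can also be found in four dimensions. Take $\chi_{0}=0$ and
$g$ polarizations in total. At high frequency geometrical optics gives
$\sum_{a}\Gamma_{a}\simeq27g(GM\omega)^{2}$, with $\Gamma\to1$ for $\ell$ below
any fixed fraction of $\sqrt{27}\,GM\omega$ \cite{Page}. For $y<1$ we have
$0\le f\le\Gamma z(y)$. In the absorbed modes the choice $n=1/(e^{yx}-1)$
saturates this bound as $y\to0$ at fixed $yx$. Since $GM\omega=x/8\pi$ and
$\int_{0}^{\infty}x^{2}z(y)\,dx=\pi^{4}/45y^{3}$, we get
$h\simeq3\pi g/(640y^{3})$. Then $I\simeq y_{0}h_{0}^{2}/5$, and
Eq.~(\ref{main}) gives
\beq\label{small}
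\ln W\simeq\frac25\left(\frac{3\pi gR}{b}\right)^{1/4}
\left(\frac{A}{4G}\right)^{3/4}\qquad(R/bS\to0).
\eeq
Equation (\ref{main}) therefore joins the $A^{3/4}$ scaling of Ref.~\cite{tHooft}
to the area law.

So far we have counted states of the radiation. We now show that the same
processes fix the number of internal states of the hole in a unitary theory.
Evaporation into vacuum is known to give an upper bound on this number \cite{HR},
but the bound is not sharp because evaporation produces entropy \cite{Zurek}.
Write $X=(M,J)$ for a subextremal hole, and let $\chi_{0}$ be as close to 1 as
needed. For a small neighborhood $B$ of $X$, let $d_{\lambda}(B)$ be the number
of internal states with parameters in the image of $B$ under the rescaling
(\ref{scale}). For a simple process from $X_{0}$ to $X_{1}$, rescaled by
$\lambda$, let $\gamma$ be the thermal product state used in Eq.~(\ref{quantum}),
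and put $K=-\ln\Phi\gamma$. The operator $K$ is positive and affine in the
outgoing occupation numbers.

We make three assumptions. $a)$ The number of states in any bounded range of
masses is finite, and $d_{\lambda}(B)\ge1$ for large $\lambda$. $b)$ The
evolution is an isometry from the states of the hole and the incoming radiation
to those of the hole and the outgoing radiation. $c)$ Let the radiation start in
$\gamma$ and the hole in the maximally mixed state of a neighborhood $B_{0}$ of
$X_{0}$. Given a neighborhood $B_{1}$ of $X_{1}$ and $\eta>0$, for $B_{0}$ small
enough and then $\lambda$ large enough, the hole ends in $B_{1}$ with probability
at least $1-\eta$, and $\langle K\rangle$ differs from Hawking's value
$H(\Phi\gamma)$ by at most $\eta\lambda^{2}$. The last condition involves only
mean occupation numbers, so the outgoing radiation may have whatever correlations
unitarity requires.

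Fix $\epsilon>0$. The subspace on which $K\le H(\Phi\gamma)+\epsilon\lambda^{2}$
has dimension at most $\exp[H(\Phi\gamma)+\epsilon\lambda^{2}]$, because
${\rm Tr}\,e^{-K}=1$. Since $H(\Phi\gamma)=O(\lambda^{2})$, Markov's inequality
shows that for $\eta\le\epsilon/2$ the radiation ends in this subspace with
probability at least $3p$, where $p>0$ depends only on $\epsilon$ and on the
process. We also take $\eta\le p$. On $\scrim$, each of the $O(\lambda^{2})$
excited modes contributes $n(1+n)\ln^{2}(1+1/n)\le1$ to the variance of
$-\ln\gamma$. By Chebyshev's inequality, the eigenvalues of $\gamma$ exceeding
$\exp[-H(\gamma)+\epsilon\lambda^{2}]$ have total weight below $p$ for large
$\lambda$. Remove them. What remains of the initial state is mapped, with weight
at least $p$, into the product of the above subspace and the states of $B_{1}$.
An isometry preserves the nonzero eigenvalues, so this weight is at most the
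largest eigenvalue times the dimension of the product:
\beq\label{dim}
p\le\frac{d_{\lambda}(B_{1})}{d_{\lambda}(B_{0})}\,
\exp\left[H(\Phi\gamma)-H(\gamma)+2\epsilon\lambda^{2}\right].
\eeq

Any two holes are joined, in either order, by simple processes with count
arbitrarily close to $S(X_{1})-S(X_{0})$. Indeed, a spin move at each end reduces
the problem to two Schwarzschild holes. Since $h(y,0)>0$ for $y\neq1$, there is a
simple profile, independent of $m$, with $\sigma>y\dot S$. Combined with
$\sigma\le\dot S$ this gives $(1-y)\dot S>0$. The hole grows if $y<1$ and shrinks
if $y>1$, and the count lies between $y\Delta S$ and $\Delta S$. It suffices to
let $y\to1$ from the appropriate side.

Equation (\ref{dim}) first implies $\ln d_{\lambda}(B)=O(\lambda^{2})$. To see
this, cover the closure of the image of $B$ under $\lambda=2$ by finitely many
neighborhoods $B_{0}$, each of which is steered into $B$ by some process. Summing
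Eq.~(\ref{dim}) over the cover gives
$d_{2\lambda}(B)\le e^{C\lambda^{2}}d_{\lambda}(B)$ for large $\lambda$, and the
claim follows by iteration and assumption $a)$. Now let $S_{+}(X)$ and $S_{-}(X)$
be obtained by taking the upper and lower limits of
$\lambda^{-2}\ln d_{\lambda}(B)$ as $\lambda\to\infty$, and then shrinking $B$ to
$X$. They are finite, and by their definition they scale like $S$ under
Eq.~(\ref{scale}). Applied to the processes of the last paragraph,
Eq.~(\ref{dim}) gives $S_{\pm}(X_{1})-S_{\pm}(X_{0})\ge S(X_{1})-S(X_{0})$.
Exchanging $X_{0}$ and $X_{1}$ shows that $S_{\pm}-S$ is constant, and the
scaling forces the constant to vanish. Thus
\beq\label{final}
S_{+}=S_{-}=\frac{A}{4G}.
\eeq

To summarize, we have computed the number of ways of building a Kerr black hole
from the states of the radiative CFT on a portion of $\scrim$ of any length
$R\propto bS$. The limiting value $A/4G$ agrees with Refs.~\cite{Cadoni,ZT}. What
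is new is the full function (\ref{main}), its dependence on the area alone, the
sharp deficit (\ref{large}), and the proof that the limit can be reached from
infinity in spite of superradiance. The states are explicit, the central charge
does not depend on the mass, and no value of the cutoff is selected. Under
assumptions $a)$--$c)$ the same counting fixes the entropy of the hole itself,
with no free additive constant at this order. The derivation takes Hawking's
scattering law as an input and does not identify the internal degrees of freedom.
It holds at leading order in $A/G$ for adiabatic processes. It does not cover
logarithmic corrections, charged or extremal holes, or rapid collapse from
initial data given on a spacelike slice \cite{data}.

\end{document}
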